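\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ind}{\operatorname{ind}}

\title{On the windmill conjecture of Koh, Rogers, Lee and Toh via nested labelings of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $C_\ell^{(t)}$ be the windmill formed by $t$ cycles of length $\ell$ sharing one vertex.
Koh, Rogers, Lee and Toh conjectured in 1979 that $C_\ell^{(t)}$ is graceful if and only if
$\ell t\equiv 0,3\pmod 4$. We prove this conjecture. Our construction is explicit and covers
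every length except $3$, $5$, $7$ and $9$, for which the conjecture was already known.

We delete the common vertex and label the remaining paths in nested pairs, so that the
differences missed by the paths are exactly the labels of their ends. Each pair comes from a
doubling construction in which the two copies may exchange their final parts. This exchange
removes a parity obstruction that no single path can avoid.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For integers $a$ and $b$ we write $\II(a,b)$
for the set of integers $x$ with $a\leq x\leq b$. An \emph{$m$-path} is a path with $m$ edges,
and we describe it by listing its vertices in order. When the vertices of a graph are labeled
with integers, the \emph{difference} of an edge is the absolute difference of the labels of
its ends.

A \emph{graceful labeling} of a graph with $n$ edges assigns distinct labels from $\II(0,n)$
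to the vertices so that the differences are $1,2,\ldots,n$. A graph with such a labeling is
\emph{graceful}. The notion is due to Rosa \cite{Rosa}, who showed that a graceful graph with
$n$ edges decomposes $K_{2n+1}$ cyclically. He also observed that if every degree is even, then
the sum $n(n+1)/2$ of the differences is even, that is,
\begin{equation}\label{parity}
  n\equiv 0,3 \pmod 4.
\end{equation}

For $\ell\geq 3$ and $t\geq 1$, the \emph{windmill} $C_\ell^{(t)}$ consists of $t$ cycles of
length $\ell$ which share one vertex, called the \emph{center}, and are otherwise disjoint. It
has $\ell t$ edges and all its degrees are even. In 1979, Koh, Rogers, Lee and Toh proposed
that \eqref{parity} is the only obstruction for these graphs.

\begin{conj}[\cite{KRLT}]\label{conj}
$C_\ell^{(t)}$ is graceful if and only if $\ell t\equiv 0,3\pmod 4$.
\end{conj}

The conjecture holds for a single cycle \cite{Rosa} and for two cycles \cite{BSW}. For
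arbitrary $t$, it is known when $\ell\equiv 0\pmod 4$ and when
$\ell\in\{3,5,6,7,9,11,13\}$; see \cite[Section 2.2]{Gallian} for the history. The odd lengths
were treated one at a time, each with its own labelings. Windmills mixing several short
lengths are studied in \cite{ADH} by means of Skolem sequences. To our knowledge, the
conjecture had not been proved for any $\ell\geq 14$ that is not a multiple of $4$.

Of these results we use only the following.

\begin{thm}[\cite{BBG,Y5,Y7,Y9}]\label{known}
If $\ell\in\{3,5,7,9\}$ and $\ell t\equiv 0,3\pmod 4$, then $C_\ell^{(t)}$ is graceful.
\end{thm}

Our main result deals with all the other lengths.

\begin{thm}\label{main}
Let $\ell\geq 4$ with $\ell\notin\{5,7,9\}$, and let $t\geq 1$. If
$\ell t\equiv 0,3\pmod 4$, then $C_\ell^{(t)}$ has a graceful labeling in which the center has
label $0$.
\end{thm}

Together with Theorem \ref{known} and condition \eqref{parity}, this gives a complete solution.

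\begin{thm}\label{mainconj}
Conjecture \ref{conj} is true for every $\ell\geq 3$ and $t\geq 1$.
\end{thm}

The method comes from the work of Burgess, Danziger and Traetta \cite{BDT} on the Oberwolfach
problem. To label a disjoint union of cycles and a long path, they take bipartite labeled
pieces with prescribed end-vertices and translate the two sides of each piece by different
amounts. The pieces then become nested and produce disjoint intervals of differences, and the
differences left over are spent on edges joining the ends of consecutive pieces. They also use
the doubling construction of Buratti and Traetta \cite{BT}, in which a labeled graph is
combined with its image under an involution and edges are exchanged between the two copies.

We use both ideas, but we spend the leftover differences on edges at the center. If the center
has label $0$, such an edge has the same difference as the label of its other end. The
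differences missed by one piece must therefore be the ends of \emph{other} pieces, which may
lie far away in the nesting. The new ingredients are a symmetric sequence of parameters that
makes all these requirements consistent, and a doubling construction flexible enough to
realize every parameter that occurs.

The paper is organized as follows. Section 2 introduces zigzags and the pieces that we nest,
which we call shells. Section 3 shows how shells combine into a graceful labeling of a
windmill. We construct the shells in Section 4 and prove Theorem \ref{main} in Section 5.
Section 6 contains some final comments.

\section{Preliminaries}

Throughout Sections 2--4 we fix an integer $\ell\geq 4$.

\subsection{Weights and zigzags}

Let $B$ be the complete bipartite graph with \emph{sides} $\{a_x\mid x\in\Z\}$ and
$\{b_x\mid x\in\Z\}$. The \emph{index} of a vertex is $\ind(a_x)=\ind(b_x)=x$, and the
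\emph{weight} of an edge is
\[
  w(a_xb_y)=x+y.
\]
Later, $a_x$ will receive a label of the form $\alpha+x$ and $b_y$ a label of the form
$\beta-y$, so that an edge of weight $w$ has difference $\beta-\alpha-w$.

Given a vertex $v$ of $B$, an integer $s$ and an integer $m\geq 1$, the \emph{zigzag}
$Z(v,s,m)$ is the sequence $v_1,\ldots,v_m$ determined by
\[
  v_1=v\quad\text{and}\quad w(v_iv_{i+1})=s+i\quad\text{for } 1\leq i<m.
\]
The vertices $v_i$ and $v_{i+2}$ lie on the same side, and $\ind(v_{i+2})=\ind(v_i)+1$. Hence
a zigzag is a path whose indices increase along each side, and
\begin{equation}\label{zigzag}
  w(v_iv_j)=s+\frac{i+j-1}{2}\quad\text{whenever $i+j$ is odd}.
\end{equation}

The next lemma moves both ends of a zigzag one step inwards. It is a special case of
Abrham's theorem on $\alpha$-labelings of paths with a given end \cite{Abrham} (see also
\cite[Section 2]{BDT}), and we include a direct proof.

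\begin{lem}\label{reroute}
Let $Z=v_1,\ldots,v_m$ be a zigzag with $m\geq 3$ and $m\neq 5$. Then there is a path in $B$
from $v_3$ to $v_{m-2}$ with the same vertices and the same weights as $Z$.
\end{lem}

\begin{proof}
Let $Z=Z(v_1,s,m)$. Since $m$ is a sum of $3$s and $4$s, we can split $Z$ into consecutive
blocks of three or four vertices. We traverse a block beginning at $v_{f+1}$ in the order
\[
  v_{f+3},v_{f+2},v_{f+1}\qquad\text{or}\qquad v_{f+3},v_{f+4},v_{f+1},v_{f+2},
\]
according to its size. By \eqref{zigzag}, this uses the same weights as $Z$ does inside the
block. If the last vertex of a block in $Z$ is $v_g$, then its traversal ends at $v_{g-2}$, and
the traversal of the next block starts at $v_{g+3}$. The edge $v_{g-2}v_{g+3}$ has weight
$s+g$, as does $v_gv_{g+1}$. Adding these edges gives the required path.
\end{proof}

\subsection{Shells}

Let $B_\ell$ be the subgraph of $B$ induced by $a_1,\ldots,a_\ell$ and
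$b_0,\ldots,b_{\ell-1}$. The \emph{mirror map} is the involutory automorphism of $B$ given by
\[
  a_x^*=b_{\ell-x},\qquad b_y^*=a_{\ell-y}.
\]
It preserves $B_\ell$ and sends an edge of weight $w$ to an edge of weight $2\ell-w$.

A subgraph $\Gamma$ of $B_\ell$ is \emph{narrow} if $x+y\leq \ell-1$ whenever $a_x$ and $b_y$
are vertices of $\Gamma$. A narrow graph cannot contain both $a_x$ and $b_{\ell-x}$, so it is
vertex-disjoint from its mirror image.

\begin{defn}\label{def:shell}
Let $r,c\in\II(1,\ell-1)$.
\begin{enumerate}
\item An \emph{$(r,c)$-shell} is a union of two vertex-disjoint $(\ell-2)$-paths in $B_\ell$
  whose four ends are $b_0$, $b_c$, $a_{\ell-c}$, $a_\ell$, and whose weights are the elements
  of
  \[
    \II(1,2\ell-1)\setminus\{r,\ \ell,\ 2\ell-r\}.
  \]
\item An \emph{$(r,c)$-half-shell} is a narrow $(\ell-2)$-path in $B_\ell$ from $b_0$ to either
  $b_c$ or $a_{\ell-c}$, whose weights are the elements of $\II(1,\ell-1)\setminus\{r\}$.
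\end{enumerate}
\end{defn}

In both cases the number of edges equals the number of listed weights, so each weight occurs
once. We do not prescribe which ends of a shell belong to the same path.

\begin{lem}\label{double}
If $P$ is an $(r,c)$-half-shell, then $P\cup P^*$ is an $(r,c)$-shell.
\end{lem}

\begin{proof}
The two paths are disjoint because $P$ is narrow. The weights of $P^*$ are the elements of
$\II(\ell+1,2\ell-1)\setminus\{2\ell-r\}$. Finally, $b_0^*=a_\ell$ and $b_c^*=a_{\ell-c}$.
\end{proof}

\section{A nesting construction}

\begin{defn}\label{def:balanced}
A sequence $c_1,\ldots,c_t$ of elements of $\II(1,\ell-1)$ is \emph{balanced} if
\begin{enumerate}
\item $c_{2i-1}+c_{2i}=\ell$ for $1\leq i\leq\lfloor t/2\rfloor$, and
\item $c_j=c_{t+1-j}$ for $1\leq j\leq t$.
\end{enumerate}
\end{defn}

In the following theorem, the first condition controls the differences missed by a shell and
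the second controls its ends.

\begin{thm}\label{nesting}
Let $c_1,\ldots,c_t$ be a balanced sequence. Assume that there is a $(c_{2i-1},c_i)$-shell for
every $i\in\II(1,\lfloor t/2\rfloor)$. If $t$ is odd, assume also that there is a
$(c_t,c_{(t+1)/2})$-half-shell. Then $C_\ell^{(t)}$ has a graceful labeling in which the center
has label $0$.
\end{thm}

\begin{proof}
Set $n=\ell t$. For $1\leq j\leq t$ let
\[
  d_j=n-(j-1)\ell\qquad\text{and}\qquad d'_j=d_j-c_j,
\]
and let $D\subseteq\II(1,n)$ be the set of these $2t$ distinct integers. It is enough to find
$t$ vertex-disjoint $(\ell-2)$-paths with vertices in $\II(1,n)$ such that
\begin{equation}\label{goal}
  \text{their ends form the set $D$, and their differences form the set $\II(1,n)\setminus D$.}
\end{equation}
Indeed, joining $0$ to all the ends produces $C_\ell^{(t)}$, and the new edges have the
elements of $D$ as differences.

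For $1\leq i\leq\lceil t/2\rceil$, define a map $\varphi_i$ on the vertices of $B_\ell$ by
\[
  \varphi_i(a_x)=(i-1)\ell+x,\qquad \varphi_i(b_y)=d_i-y.
\]
Then
\begin{equation}\label{diff}
  \varphi_i(b_y)-\varphi_i(a_x)=d_{2i-1}-w(a_xb_y).
\end{equation}

First let $i\leq\lfloor t/2\rfloor$, and let $\Gamma_i$ be the image under $\varphi_i$ of a
$(c_{2i-1},c_i)$-shell. The map $\varphi_i$ is a bijection from $V(B_\ell)$ to
\[
  \II\big((i-1)\ell+1,\ i\ell\big)\ \cup\ \II\big(n-i\ell+1,\ n-(i-1)\ell\big),
\]
and these sets are pairwise disjoint for different values of $i$. The integers in
$\II(0,2\ell-1)$ that are not weights of the shell are $0$, $c_{2i-1}$, $\ell$ and
$2\ell-c_{2i-1}$. The last of these equals $\ell+c_{2i}$, by Definition
\ref{def:balanced}.(1). So by \eqref{diff}, the differences of $\Gamma_i$ are the elements of
\[
  \II\big(n-2i\ell+1,\ n-2(i-1)\ell\big)\setminus\{d_{2i-1},\,d'_{2i-1},\,d_{2i},\,d'_{2i}\}.
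\]
By Definition \ref{def:balanced}.(2), the ends of $\Gamma_i$ are
\begin{align*}
  \varphi_i(b_0)&=d_i, & \varphi_i(a_\ell)&=i\ell=d_{t+1-i},\\
  \varphi_i(b_{c_i})&=d'_i, & \varphi_i(a_{\ell-c_i})&=i\ell-c_i=d'_{t+1-i}.
\end{align*}
If $t$ is even, the union of the graphs $\Gamma_i$ therefore satisfies \eqref{goal}.

If $t$ is odd, let $i=(t+1)/2$, and let $\Gamma_i$ be the image under $\varphi_i$ of a
$(c_t,c_i)$-half-shell. Here $d_i=i\ell$, so the vertices of $\Gamma_i$ lie in
$\II((i-1)\ell+1,i\ell)$, which has not been used. Since $d_{2i-1}=d_t=\ell$ and the half-shell
is narrow, \eqref{diff} shows that $\varphi_i$ is injective on it. The same equation shows that
the differences of $\Gamma_i$ are the elements of $\II(1,\ell)\setminus\{d_t,d'_t\}$. Finally,
$\varphi_i(b_{c_i})=\varphi_i(a_{\ell-c_i})=d'_i$, so the ends of $\Gamma_i$ are $d_i$ and
$d'_i$. Adding this path to the previous ones gives \eqref{goal}.
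\end{proof}

\section{Constructing shells}

In this section we set
\[
  k=\lfloor \ell/2\rfloor,\qquad h=\lceil \ell/2\rceil,\qquad
  r=2q+\rho\ \text{ with }\ \rho\in\{0,1\},
\]
and construct $(r,c)$-shells for both $c=h-1$ and $c=h$. Every construction begins with the
zigzag
\[
  S=Z(b_0,0,r)=b_0,a_1,b_1,a_2,\ldots,
\]
whose weights are the elements of $\II(1,r-1)$. We denote its last vertex by $p$. Thus:
\begin{itemize}
\item[$-$] if $\rho=0$, then $V(S)=\{a_1,\ldots,a_q,\ b_0,\ldots,b_{q-1}\}$ and $p=a_q$;
\item[$-$] if $\rho=1$, then $V(S)=\{a_1,\ldots,a_q,\ b_0,\ldots,b_q\}$ and $p=b_q$.
\end{itemize}

\subsection{The case $c=h-\rho$}

Here it suffices to skip one label of a zigzag, as in Rosa's labeling of a cycle \cite{Rosa}.

\begin{lem}\label{plain}
If $1\leq r\leq \ell-2$, then there is an $(r,h-\rho)$-half-shell.
\end{lem}

\begin{proof}
Let $T=Z(p,r,\ell-r)$, whose weights are the elements of $\II(r+1,\ell-1)$. Its second vertex
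is $b_{q+1}$ if $\rho=0$, and $a_{q+2}$ if $\rho=1$. Hence $S\cup T$ is an $(\ell-2)$-path in
which the indices increase along each side. Its last edge has weight $\ell-1$, so it is a
narrow subgraph of $B_\ell$. Its last vertex is as follows:
\[
\begin{array}{|c||c|c|}
\hline
 & \rho=0 & \rho=1\\ \hline\hline
\ell=2k & b_k & b_{k-1}\\ \hline
\ell=2k+1 & a_k & a_{k+1}\\ \hline
\end{array}
\]
In each case this vertex is $b_c$ or $a_{\ell-c}$, where $c=h-\rho$.
\end{proof}

\begin{rem}\label{obstruction}
The weights of a path in $B$ add up, modulo $2$, to the sum of the indices of its ends. Hence
the parity of $c$ in an $(r,c)$-half-shell is determined by $\ell$ and $r$. In particular,
Lemma \ref{double} cannot produce an $(r,h-1+\rho)$-shell.
\end{rem}

\subsection{The case $c=h-1+\rho$}

We now let the initial part of each copy continue into the other copy. The two connecting
edges would have the same weight parity pattern if the copies were treated alike, so we apply
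Lemma \ref{reroute} to just one of them.

\begin{lem}\label{crossed}
If $1\leq r\leq\ell-5$, then there is an $(r,h-1+\rho)$-shell.
\end{lem}

\begin{proof}
Set $c=h-1+\rho$ and $m=\ell-r-2\geq 3$. Let $v_1$ be the vertex on the same side as $p$ with
$\ind(v_1)=\ind(p)+1$, and let
\[
  R=Z(v_1,r,m)=v_1,\ldots,v_m.
\]
The weights of $R$ are the elements of $\II(r+1,\ell-3)$. We have
$(v_1,v_2)=(a_{q+1},b_q)$ if $\rho=0$, and $(v_1,v_2)=(b_{q+1},a_{q+1})$ if $\rho=1$. So on
each side, the indices in $R$ exceed those in $S$.

Let $z$ be the vertex with $w(v_mz)=\ell-1$. It lies on the same side as $v_{m-1}$, and
$\ind(z)=\ind(v_{m-1})+2$. The pair $(v_m,z)$ is as follows:
\[
\begin{array}{|c||c|c|}
\hline
 & \rho=0 & \rho=1\\ \hline\hline
\ell=2k & (b_{k-2},\,a_{k+1}) & (b_{k-1},\,a_k)\\ \hline
\ell=2k+1 & (a_k,\,b_k) & (a_{k-1},\,b_{k+1})\\ \hline
\end{array}
\]
In each case,
\begin{equation}\label{ends}
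  \{z,z^*\}=\{b_c,\,a_{\ell-c}\}.
\end{equation}
The vertices $v_m$ and $z$ have the largest indices on the two sides of $S\cup R\cup\{z\}$.
Hence this graph is a narrow subgraph of $B_\ell$, and the six graphs $S$, $R$, $\{z\}$, $S^*$,
$R^*$, $\{z^*\}$ are pairwise vertex-disjoint. The weights of $S\cup S^*$ are the elements of
\begin{equation}\label{outer}
  \II(1,r-1)\ \cup\ \II(2\ell-r+1,2\ell-1).
\end{equation}

Assume first that $m\neq 5$. By Lemma \ref{reroute}, there is a path $R'$ from $v_3$ to
$v_{m-2}$ with the same vertices and weights as $R$. Define
\begin{align*}
  P_1&=S\ \cup\ R^*\ \cup\ \{p\,v_1^*,\ v_m^*z^*\},\\
  P_2&=S^*\ \cup\ R'\ \cup\ \{p^*v_3,\ v_{m-2}z\}.
\end{align*}
Then $P_1$ is a path from $b_0$ to $z^*$, and $P_2$ is a path from $a_\ell$ to $z$. They are
vertex-disjoint, and each has $(r-1)+(m-1)+2=\ell-2$ edges. Since $\ind(v_3)=\ind(p)+2$ and
$\ind(v_{m-2})=\ind(v_m)-1$, the four connecting edges have weights
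\[
  w(p\,v_1^*)=\ell-1,\quad w(v_m^*z^*)=\ell+1,\quad
  w(p^*v_3)=\ell+2,\quad w(v_{m-2}z)=\ell-2.
\]
The weights of $R'$ and $R^*$ are the elements of $\II(r+1,\ell-3)$ and
$\II(\ell+3,2\ell-r-1)$, respectively. By \eqref{ends} and \eqref{outer}, $P_1\cup P_2$ is an
$(r,c)$-shell.

Now assume that $m=5$, that is, $r=\ell-7$. For $j\in\II(-4,4)$, let $y_j$ be the vertex on
the side of $z$ with index $\ind(z)+j$, and let $x_j=y_{-j}^*$. Then
\[
  w(x_iy_j)=\ell+i+j,\qquad y_0=z,\qquad x_0=z^*.
\]
In this notation $R=x_{-3},y_{-3},x_{-2},y_{-2},x_{-1}$, and so $p=x_{-4}$ and $p^*=y_4$. It
follows that the vertices $x_j$ and $y_j$ with $|j|\leq 3$ lie in $B_\ell$ and avoid
$S\cup S^*$. We extend $S$ and $S^*$, respectively, by the disjoint $6$-paths
\begin{align*}
  Q_1&=x_{-4},\ y_2,\ x_2,\ y_{-1},\ x_3,\ y_3,\ x_0,\\
  Q_2&=y_4,\ x_1,\ y_{-2},\ x_{-2},\ y_{-3},\ x_{-3},\ y_0.
\end{align*}
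After subtracting $\ell$, the weights of $Q_1$ are $-2,4,1,2,6,3$ and those of $Q_2$ are
$5,-1,-4,-5,-6,-3$. Thus $Q_1\cup Q_2$ covers $\II(r+1,2\ell-r-1)\setminus\{\ell\}$. Both
extended paths have $r+5=\ell-2$ edges, so by \eqref{ends} and \eqref{outer} they form an
$(r,c)$-shell.
\end{proof}

\begin{ex}
Let $\ell=10$ and $r=c=5$. Then $S=b_0,a_1,b_1,a_2,b_2$ and $R=b_3,a_3,b_4$, and $z=a_5$. The
proof of Lemma \ref{crossed} gives the shell
\begin{align*}
  P_1&=b_0,a_1,b_1,a_2,b_2,a_7,b_7,a_6,b_5,\\
  P_2&=a_{10},b_9,a_9,b_8,a_8,b_4,a_3,b_3,a_5.
\end{align*}
Applying Theorem \ref{nesting} with the balanced sequence $5,5$, we obtain the graceful
labeling of $C_{10}^{(2)}$ whose cycles are
\[
  (0,20,1,19,2,18,7,13,6,15)\quad\text{and}\quad(0,10,11,9,12,8,16,3,17,5).
\]
\end{ex}

\subsection{The general case}

\begin{thm}\label{shells}
If $\ell\geq 10$ and $r,c\in\{\lfloor \ell/2\rfloor,\lceil \ell/2\rceil\}$, then there is an
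$(r,c)$-shell.
\end{thm}

\begin{proof}
We have $\ell-r\geq\lfloor\ell/2\rfloor\geq 5$ and $c\in\{h-1,h\}=\{h-\rho,\,h-1+\rho\}$. The
result follows from Lemmas \ref{double} and \ref{plain} if $c=h-\rho$, and from Lemma
\ref{crossed} otherwise.
\end{proof}

\section{Graceful labelings of windmills}

Lemma \ref{crossed} does not supply the $(3,3)$-shell needed when $\ell=6$. We treat this
length by nesting four paths at a time.

\begin{lem}\label{six}
For every even $t\geq 2$, $C_6^{(t)}$ has a graceful labeling in which the center has label
$0$.
\end{lem}

\begin{proof}
Let $N$ be the set of integers congruent to $0$, $4$, $7$ or $9$ modulo $12$. As in
\eqref{goal}, it is enough to find $t$ disjoint $4$-paths with vertices in $\II(1,6t)$, whose
ends form $\II(1,6t)\cap N$ and whose differences form $\II(1,6t)\setminus N$. There is nothing
to do for $t=0$. For $t=2$ we take the paths $12,1,11,3,9$ and $7,2,5,6,4$.

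Given such paths for an even $t$, set $n=6(t+4)$ and translate them by $12$. Their vertices
now lie in $\II(13,n-12)$, their ends form $\II(13,n-12)\cap N$, and their differences form
$\II(1,n-24)\setminus N$. We add the following four paths.
\[
\begin{array}{|l||l|}
\hline
\text{path} & n-\text{difference}\\ \hline\hline
n,\ 1,\ n-1,\ 3,\ n-8 & 1,\ 2,\ 4,\ 11\\ \hline
n-5,\ 2,\ n-4,\ 6,\ n-3 & 7,\ 6,\ 10,\ 9\\ \hline
9,\ n-9,\ 10,\ n-6,\ 7 & 18,\ 19,\ 16,\ 13\\ \hline
12,\ n-11,\ 11,\ n-10,\ 4 & 23,\ 22,\ 21,\ 14\\ \hline
\end{array}
\]
They are disjoint and lie in $\II(1,12)\cup\II(n-11,n)$. Since $12$ divides $n$, their ends are
the eight elements of $N$ in this set, and their differences form
$\II(n-23,n)\setminus N$. This proves the claim for $t+4$.
\end{proof}

We can now prove the main result.

\medskip
\noindent
\textbf{Theorem \ref{main}.}
\emph{Let $\ell\geq 4$ with $\ell\notin\{5,7,9\}$, and let $t\geq 1$. If
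$\ell t\equiv 0,3\pmod 4$, then $C_\ell^{(t)}$ has a graceful labeling in which the center has
label $0$.}

\begin{proof}
By Lemma \ref{six} we may assume that $\ell\neq 6$. Let $k=\lfloor\ell/2\rfloor$. In each of
the following cases we give a balanced sequence to which Theorem \ref{nesting} applies.

\smallskip
\emph{Case 1: $\ell\equiv 0\pmod 4$.} Take $c_j=k$ for every $j$. Since $k$ is even, Lemma
\ref{plain} gives a $(k,k)$-half-shell, and Lemma \ref{double} gives a $(k,k)$-shell.

\smallskip
In the remaining cases $\ell\geq 10$, and all terms of the sequence will lie in
$\{\lfloor\ell/2\rfloor,\lceil\ell/2\rceil\}$. All the required shells then exist by Theorem
\ref{shells}, and we need only check the half-shell when $t$ is odd.

\smallskip
\emph{Case 2: $\ell\equiv 2\pmod 4$.} Here $t$ is even, and we take $c_j=k$ for every $j$.

\smallskip
\emph{Case 3: $\ell$ is odd and $t\equiv 0\pmod 4$.} Take $t/4$ consecutive copies of
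\[
  k,\ k+1,\ k+1,\ k.
\]
This sequence is a palindrome and $c_{2i-1}+c_{2i}=2k+1=\ell$, so it is balanced.

\smallskip
\emph{Case 4: $\ell$ and $t$ are odd.} Take $c_j=k$ for odd $j$ and $c_j=k+1$ for even $j$.
This sequence is balanced because $t$ is odd, and $c_t=k$. Since $\ell t\equiv 3\pmod 4$, there
are two possibilities.
\begin{itemize}
\item[$-$] If $\ell\equiv 3$ and $t\equiv 1\pmod 4$, then $k$ is odd and $c_{(t+1)/2}=k$. Lemma
  \ref{plain} gives a $(k,k)$-half-shell.
\item[$-$] If $\ell\equiv 1$ and $t\equiv 3\pmod 4$, then $k$ is even and
  $c_{(t+1)/2}=k+1$. Lemma \ref{plain} gives a $(k,k+1)$-half-shell.
\end{itemize}
These cases cover all pairs $(\ell,t)$ in the statement.
\end{proof}

\noindent
\textbf{Theorem \ref{mainconj}.}
\emph{Conjecture \ref{conj} is true for every $\ell\geq 3$ and $t\geq 1$.}

\begin{proof}
Necessity is condition \eqref{parity}. Sufficiency follows from Theorem \ref{known} when
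$\ell\in\{3,5,7,9\}$, and from Theorem \ref{main} otherwise.
\end{proof}

We record two consequences.

\begin{cor}
Let $\ell\geq 3$ and $t\geq 1$, with $\ell t\equiv 0,3\pmod 4$.
\begin{enumerate}
\item $K_{2\ell t+1}$ has a cyclic decomposition into copies of $C_\ell^{(t)}$.
\item If $\ell\notin\{3,5,7,9\}$, then the graph obtained by attaching any number of pendant
  edges to the center of $C_\ell^{(t)}$ is graceful.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take the translates of a graceful labeling modulo $2\ell t+1$, as in \cite{Rosa}. For
(2), use Theorem \ref{main} and give the new vertices the labels $\ell t+1,\ell t+2,\ldots$.
\end{proof}

\section{Conclusion}

We have shown that Rosa's parity condition is the only obstruction to the gracefulness of
$C_\ell^{(t)}$, as Koh, Rogers, Lee and Toh conjectured. For $\ell\notin\{3,5,7,9\}$ the proof
is self-contained, and the labeling can be written down in time linear in the number of edges.
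For those four lengths we rely on the earlier results in Theorem \ref{known}.

The proof separates a global requirement from a local one. The global requirement, that the
missed differences coincide with the ends, is met by any balanced sequence. Such a sequence
may call for parameters that no single path can realize (Remark \ref{obstruction}), and Lemma
\ref{crossed} realizes them with two paths.

Our argument depends on the cycles having a common length, since this makes the missed
differences almost periodic. It is natural to ask for which windmills with cycles of arbitrary
lengths condition \eqref{parity} is sufficient. Some cases with short cycles are settled in
\cite{ADH}, and the general question is not addressed here.

\begin{thebibliography}{99}

\bibitem{Abrham} J.~Abrham, Existence theorems for certain types of graceful valuations of
snakes, \emph{Congr. Numer.} 93 (1993), 17--22.

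\bibitem{ADH} A.~Alkasasbeh, D.~Dyer and J.~Howell, Graceful labellings of variable windmills
using Skolem sequences, \emph{Ars Combin.} 159 (2024).

\bibitem{BBG} J.-C.~Bermond, A.~E.~Brouwer and A.~Germa, Syst\`emes de triplets et
diff\'erences associ\'ees, in \emph{Probl\`emes combinatoires et th\'eorie des graphes},
Colloq. Internat. CNRS 260, Paris, 1978, 35--38.

\bibitem{BSW} R.~Bodendiek, H.~Schumacher and H.~Wegner, \"Uber grazi\"ose Numerierungen von
Graphen, \emph{Elem. Math.} 32 (1977), 49--58.

\bibitem{BT} M.~Buratti and T.~Traetta, 2-starters, graceful labelings, and a doubling
construction for the Oberwolfach problem, \emph{J. Combin. Des.} 20 (2012), 483--503.

\bibitem{BDT} A.~C.~Burgess, P.~Danziger and T.~Traetta, On the Oberwolfach problem for
single-flip $2$-factors via graceful labelings, arXiv:2010.07231.

\bibitem{Gallian} J.~A.~Gallian, A dynamic survey of graph labeling, \emph{Electron. J.
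Combin.}, Dynamic Survey DS6.

\bibitem{KRLT} K.~M.~Koh, D.~G.~Rogers, P.~Y.~Lee and C.~W.~Toh, On graceful graphs V: unions
of graphs with one vertex in common, \emph{Nanta Math.} 12 (1979), 133--136.

\bibitem{Rosa} A.~Rosa, On certain valuations of the vertices of a graph, in \emph{Theory of
Graphs (Rome, 1966)}, Gordon and Breach, New York, 1967, 349--355.

\bibitem{Y5} Y.~Yang, X.~Lin and C.~Yu, The graphs $C_5^{(t)}$ are graceful for
$t\equiv 0,3\pmod 4$, \emph{Ars Combin.} 74 (2005), 239--244.

\bibitem{Y7} Y.~Yang, X.~Xu, Y.~Xi, H.~Li and K.~Haque, The graphs $C_7^{(t)}$ are graceful for
$t\equiv 0,1\pmod 4$, \emph{Ars Combin.} 79 (2006), 295--301.

\bibitem{Y9} Y.~Yang, X.~Xu, Y.~Xi and H.~Li, The graphs $C_9^{(t)}$ are graceful for
$t\equiv 0,3\pmod 4$, \emph{Ars Combin.} 85 (2007), 361--368.

\end{thebibliography}

\end{document}
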